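\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\title{\bfseries Sharp convergence rates for the Cahn--Hilliard equation with reaction rate dependent dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cahn--Hilliard system of Knopf, Lam, Liu and Metzger depends on a reaction rate $1/L$. It tends to the Goldstein--Miranville--Schimperna model as $L\to0$ and to the Liu--Wu model as $L\to\infty$. The known orders of convergence are $1/2$ and $1/4$, depending on the norm, whereas simulations show order one. We prove order one for both limits, and in fact Lipschitz dependence on $L/(1+L)$ over the whole range $L\in[0,\infty]$. We allow Lipschitz domains, initial data of finite energy, vanishing surface diffusion, and logarithmic or obstacle potentials. For regular potentials we obtain the same order in stronger norms and, in the presence of surface diffusion, for the chemical potentials. For regular potentials a matching lower bound holds unless the solution is independent of $L$. As $L\to\infty$ we need the derivatives of the potentials to be locally Lipschitz inside their domains, and we show that H\"older continuity does not suffice.
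\end{abstract}

\section{Introduction}

The Cahn--Hilliard equation describes phase separation in a binary mixture. When the mixture fills a container $\Om\subset\R^d$ and interacts with the wall $\Ga=\partial\Om$, a common choice of free energy is
\[
E(u)=\int_\Om \tfrac12|\nabla u|^2+F(u)\,dx+\int_\Ga \tfrac\kappa2|\nabla_\Ga u|^2+G(u)\,d\Ga .
\]
Here $u$ is the phase-field, $F$ and $G$ are the bulk and surface potentials, and $\kappa\ge0$ weights surface diffusion. Knopf, Lam, Liu and Metzger \cite{KLLM} proposed the following gradient flow of $E$, in which $\mu$ and $\theta$ are chemical potentials and $\beta\ne0$:
\begin{equation}\label{CH}
\begin{aligned}
&\partial_tu=\Delta\mu, &&\mu=-\Delta u+F'(u) &&\text{in }\Om,\\
&\partial_tu=\Delta_\Ga\theta-\beta\pn\mu,\quad &&\theta=-\kappa\Delta_\Ga u+G'(u)+\pn u\quad&&\text{on }\Ga,\\
&L\pn\mu=\beta\theta-\mu &&&&\text{on }\Ga,
\end{aligned}
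\end{equation}
with $u(0)=u_0$. As in the analysis of \cite{KLLM}, the other physical constants are set to one.

\paragraph{The limit models.}
For $L=0$ the last equation reads $\mu=\beta\theta$. This is the GMS model of Goldstein, Miranville and Schimperna \cite{GMS}. For $L=\infty$ it is understood as $\pn\mu=0$, which gives the LW model of Liu and Wu \cite{LW}. The LW model conserves the bulk and surface masses separately, while for finite $L$ only a weighted sum is conserved. We parametrise the family by
\[
\sigma=\sigma(L):=\frac{L}{1+L}\in[0,1],\qquad \sigma(\infty):=1 .
\]

\paragraph{Known convergence rates.}
Both limits were justified in \cite[Thms.~4.1, 4.2]{KLLM}. For a $C^3$ domain, $H^3$ initial data and regular potentials with $F$ of at most quartic growth, it is shown there that
\[
\norm{\nabla(u^L-u^0)}_{L^2(0,T;L^2(\Om))}\le CL^{1/2},\qquad
\norm{u^L-u^0}_{L^\infty(0,T;L^2(\Om)\times L^2(\Ga))}\le CL^{1/4},
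\]
the latter for $\kappa>0$. The same bounds with $1/L$ in place of $L$ hold for $u^L-u^\infty$. The defect $\beta\theta^L-\mu^L$ is shown to be $O(L^{1/2})$ in $L^2$, and its time integral to be $O(L)$. However, the simulations on a square in \cite[Sect.~6]{KLLM} give order one for $u$, $\mu$, $\theta$ and $\beta\theta-\mu$.

Garcke, Knopf and Yayla \cite{GKY} later studied attractors as $L\to0$. Lv and Wu \cite{LvWu} extended both limits to non-smooth potentials, for $\kappa>0$ and smooth domains. Knopf and Stange \cite{KS1,KS2} treated a larger class of convective systems. To our knowledge, no order better than $1/2$ has been proved for the phase-field in either limit.

\paragraph{The results of this paper.}
Let $\Om$ be a Lipschitz domain and let $u_0$ have finite energy. We denote the energy space by $V$ and write $\sigma_i=\sigma(L_i)$.
\begin{itemize}
\item We prove
\begin{equation}\label{main}
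\norm{u^{L_1}-u^{L_2}}_{L^2(0,T;V)}\le C|\sigma_1-\sigma_2|\qquad\text{for all }L_1,L_2\in[0,\infty]
\end{equation}
(Corollary~\ref{cor:all}). For bounded $L$ the convex parts of the potentials may be arbitrary. Near $L=\infty$ we need $F'$ and $G'$ to be locally Lipschitz inside their domains, as is the case for logarithmic and obstacle potentials.
\item For regular potentials, such as the quartic double well, the same bound holds in $L^\infty(0,T;L^2(\Om))$, and in $V$ at each positive time. If $\kappa>0$, it also holds for $\mu$ and $\theta$ in $L^2$ (Theorem~\ref{thm:strong}).
\item For regular potentials, either $u^L$ does not depend on $L$, or the reverse of \eqref{main} holds, even in $L^2(0,T;L^2(\Om))$ (Theorem~\ref{thm:lower}).
\item For every $\alpha\in(0,1)$, \eqref{main} fails at $L=\infty$ for a potential of class $C^{1,\alpha}_{\rm loc}$ admitted by the existence theory of \cite{KLLM} (Proposition~\ref{prop:counter}).
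\end{itemize}

For finite $L$ we express the error as a product of two boundary fluxes. This device is familiar from the large coupling limit of the Robin Laplacian; see \cite{BBBT} for that problem in smooth domains. A multiplicative form of Ne\v cas' estimate controls the fluxes on Lipschitz domains, and the classical smoothing effect of gradient flows \cite{Br73} then makes them integrable up to $t=0$. For large $L$ the difficulty is to control the mean values of the differences of the chemical potentials. We use test functions supported where both phase-fields avoid the singularities of $F$ and $G$.

\paragraph{Structure of this paper.}
Section~2 fixes the setting, and Section~3 contains estimates that are uniform in $L$. We prove \eqref{main} in Section~4, the estimates in stronger norms in Section~5, and optimality in Section~6. Two auxiliary lemmas are proved in the appendix.

\section{Notation and preliminaries}

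\paragraph{Notation.}
We fix $T>0$ and put $Q_T=\Om\times(0,T)$ and $\Sigma_T=\Ga\times(0,T)$. Let
\[
H=L^2(\Om)\times L^2(\Ga),\qquad \HH=H^1(\Om)\times H^1(\Ga).
\]
The inner product of $H$ is $(\cdot,\cdot)$. A subscript $\Om$ or $\Ga$ indicates the $L^2$ norm or product on that set, applied to the corresponding component in the case of a pair. For $m=(\mu,\theta)$ and $w=(w_\Om,w_\Ga)$ in $\HH$ we set
\[
a(m,w)=(\nabla\mu,\nabla w_\Om)_\Om+(\nabla_\Ga\theta,\nabla_\Ga w_\Ga)_\Ga,\qquad Bm=\beta\theta-\mu|_\Ga .
\]
The space $W=\ker B$ carries the norm of $\HH$. Let $V=H^1(\Om)$ if $\kappa=0$, and $V=\{v\in H^1(\Om):v|_\Ga\in H^1(\Ga)\}$ if $\kappa>0$. We identify $v\in V$ with $(v,v|_\Ga)$, so that $V$ is dense in $H$, and define
\[
b(u,v)=(\nabla u,\nabla v)_\Om+\kappa(\nabla_\Ga u,\nabla_\Ga v)_\Ga,\qquad (u,v)_V=b(u,v)+(u,v).
\]
Elements of $H$ act on $V$ and $W$ through $(\cdot,\cdot)$, which defines their norms in $V'$ and $W'$. Constants $C$ may depend on the data, but never on $L$.

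\paragraph{Assumptions.}
The first three assumptions are in force throughout.
\begin{itemize}
\item[(H1)] $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain, $\kappa\ge0$ and $\beta\ne0$. The components of $\Ga$ are $\Ga_1,\dots,\Ga_n$.
\item[(H2)] $F=F_1+F_2$ and $G=G_1+G_2$. The functions $F_1,G_1:\R\to[0,\infty]$ are convex and lower semicontinuous, and $F_2,G_2\in C^1(\R)$ have Lipschitz derivatives. Moreover, $F(s)\ge cs^2-C$ and $G(s)\ge-C$ with $c>0$.
\item[(H3)] $u_0\in V$ and $E(u_0)<\infty$.
\end{itemize}
The next two are used only where stated.
\begin{itemize}
\item[(H4)] The interiors $I_F$, $I_G$ of $\{F<\infty\}$, $\{G<\infty\}$ satisfy $I_G\subset I_F$, and $F\in C^{1,1}_{\rm loc}(I_F)$, $G\in C^{1,1}_{\rm loc}(I_G)$. The mean of $u_0$ over $\Om$ lies in $I_F$, and its mean over each $\Ga_i$ lies in $I_G$.
\item[(H5)] $F,G\in C^1(\R)$, and there are $p,q\ge2$ such that
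\begin{align*}
|F'(r)-F'(s)|&\le C(1+|r|+|s|)^{p-2}|r-s|,\\
|G'(r)-G'(s)|&\le C(1+|r|+|s|)^{q-2}|r-s|.
\end{align*}
If $d=3$, then $p\le4$. If $d=3$ and $\kappa=0$, then also $q\le3$.
\end{itemize}

\begin{remark}
The hypotheses (A1)--(A3) of the existence theory in \cite{KLLM} imply (H1) and (H2). Their additional hypothesis (A4), used for the rates, implies (H5), and (H5) implies (H4). If $F$ and $G$ are logarithmic or double obstacle potentials, (H4) only requires the initial means to lie in $(-1,1)$.
\end{remark}

\paragraph{Preliminaries.}
\begin{itemize}
\item[(P1)] We use the trace inequality $\norm v_\Ga^2\le C\norm v_\Om\norm v_{H^1(\Om)}$; see \cite[Thm.~1.5.1.10]{Gr}.
\item[(P2)] For $L\in(0,\infty]$ let $W_L=\HH$ and $a_L(m,w)=a(m,w)+L^{-1}(Bm,Bw)_\Ga$. Let $W_0=W$ and $a_0=a$. We write $|w|_L=a_L(w,w)^{1/2}$; in particular $|w|_\infty^2=a(w,w)$. For $f\in H$ and $m\in W_L$,
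\begin{equation}\label{dual}
(f,w)=a_L(m,w)\ \text{ for all }w\in W\quad\Longrightarrow\quad \norm f_{W'}\le|m|_\infty\le|m|_L .
\end{equation}
\item[(P3)] For $L\in[0,\infty)$ the null space of $|\cdot|_L$ in $W_L$ is spanned by the constant pair $(\beta,1)$. Let $H_0$ be its orthogonal complement in $H$. By Poincar\'e's inequality and the Lax--Milgram lemma, each $f\in H_0$ determines a unique $S_Lf\in W_L\cap H_0$ with
\[
a_L(S_Lf,w)=(f,w)\qquad\text{for all }w\in W_L .
\]
The operator $S_L$ is bounded and symmetric on $H_0$. As in \cite{KLLM}, we use the norm $\norm f_{L,*}=(f,S_Lf)^{1/2}=|S_Lf|_L$. We have $\norm f_{W'}\le\norm f_{L,*}$ and $\norm{S_0f}_{\HH}\le C\norm f_{W'}$.
\end{itemize}

The following two lemmas are proved in the appendix.

\begin{lemma}[Interpolation]\label{lem:int}
Let $v\in V$, $g\in H$ and $w\in\HH$. Then:
\begin{itemize}
\item[(a)] $\norm v_\Om^2\le C\big(\norm g_H^2+\norm{v-g}_{W'}\norm v_V\big)$. If $\kappa>0$, the same bound holds for $\norm v_H^2$.
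\item[(b)] $\norm v_H\le C\norm v_{W'}^{1/4}\norm v_V^{3/4}$.
\item[(c)] $\norm w_H^2\le C\norm w_{V'}\norm w_{\HH}$, and hence $\norm w_{\HH}\le C(\norm w_{V'}+|w|_\infty)$.
\end{itemize}
\end{lemma}

\begin{lemma}[The flux operator]\label{lem:flux}
For $L\in[0,\infty)$ and $f\in H_0$ there is a unique $R_Lf\in L^2(\Ga)$ such that
\begin{equation}\label{R}
a(S_Lf,w)+(R_Lf,Bw)_\Ga=(f,w)\quad\text{for all }w\in\HH,\qquad BS_Lf=LR_Lf .
\end{equation}
It satisfies
\begin{equation}\label{R1}
\norm{R_Lf}_\Ga^2\le C\norm f_{W'}\big(\norm f_{W'}+\norm f_\Om\big),
\end{equation}
and $R_Lf\to R_0f$ in $L^2(\Ga)$ as $L\to0$. If also $f\in V$, then
\begin{equation}\label{R2}
\norm{R_Lf}_\Ga\le C\norm f_{W'}^{3/4}\norm f_V^{1/4}.
\end{equation}
\end{lemma}

\section{Weak solutions and uniform estimates}

Let $\Psi(v)=\int_\Om F_1(v)\,dx+\int_\Ga G_1(v)\,d\Ga$ and $\pi(v)=(F_2'(v),G_2'(v))$. For $u\in V$ with $E(u)<\infty$ and $m\in H$, we write $m\in\partial E(u)$ if
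\begin{equation}\label{VI}
(m-\pi(u),v-u)\le b(u,v-u)+\Psi(v)-\Psi(u)\qquad\text{for all }v\in V.
\end{equation}
If $m_i\in\partial E(u_i)$ for $i=1,2$, we add the two inequalities and use Lemma~\ref{lem:int}(b) to get
\begin{equation}\label{mono}
(m_1-m_2,u_1-u_2)\ge\tfrac12\norm{u_1-u_2}_V^2-C\norm{u_1-u_2}_{W'}^2 .
\end{equation}

\begin{defn}
A \emph{weak solution} of \eqref{CH} with parameter $L\in[0,\infty]$ consists of $u\in C([0,\infty);H)\cap L^\infty_{\rm loc}([0,\infty);V)$ and $m=(\mu,\theta)\in L^2_{\rm loc}([0,\infty);W_L)$ with the following properties. We have $m(t)\in\partial E(u(t))$ for almost all $t$. With
\[
M(t):=\int_0^tm\,ds,\qquad e(t):=\int_0^t|m|_L^2\,ds,
\]
we have, for all $t\ge0$ and $w\in W_L$,
\begin{equation}\label{weak}
(u(t)-u_0,w)+a_L(M(t),w)=0,\qquad E(u(t))+\tfrac12e(t)\le E(u_0).
\end{equation}
\end{defn}

\begin{remark}\label{rem:ex}
Our estimates apply to any weak solutions, and we rely on the literature for existence. Under (A1)--(A3) of \cite{KLLM}, solutions exist for $L\in(0,\infty]$, and for $L=0$ if $\beta>0$; see \cite[Thm.~3.1, Props.~3.3, 3.4]{KLLM}. To verify \eqref{VI} for them, test the equation for the chemical potentials with truncations of $v-u$, and use convexity and dominated convergence. For singular potentials in smooth domains, see \cite{CF,LvWu,KS2}.

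The phase-field is unique on every time interval. Indeed, let $\hat u,\hat m,\hat M$ be differences of two solutions with the same $L$. Taking $w=\hat m$ in \eqref{weak} and using \eqref{mono} and \eqref{dual} gives $\frac d{dt}|\hat M|_L^2\le C|\hat M|_L^2$. Hence $\hat u=0$.
\end{remark}

\begin{prop}[Uniform estimates]\label{prop:unif}
Every weak solution satisfies $u\in H^1_{\rm loc}((0,\infty);V)$. It has a flux $j$ with values in $L^2(\Ga)$, representing $\pn\mu$, such that for almost all times
\begin{equation}\label{mixed}
(u',w)+a(m,w)+(j,Bw)_\Ga=0\quad\text{for all }w\in\HH,\qquad (1-\sigma)Bm=\sigma j .
\end{equation}
With $C$ independent of $L$ and $t$, we have $\norm{u(t)}_V+e(t)\le C$ and
\begin{gather}
t|m(t)|_L^2+\int_0^ts\norm{u'}_V^2\,ds\le C(1+t)e(t)\quad\text{for almost all }t,\label{smooth}\\
\int_0^ts^{1/4}\norm j_\Ga^2\,ds\le C(1+t)e(t),\qquad \int_0^ts^4\norm j_\Ga^8\,ds\le C(1+t)^4,\label{j}\\
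\int_0^t\norm{u'}_H\,ds\le C(1+t).\label{L1}
\end{gather}
\end{prop}

\begin{proof}
The bounds on $u$ and $e$ follow from the energy inequality and (H2). For $\tau>0$ let $z(t)=u(t+\tau)-u(t)$ and $Z(t)=M(t+\tau)-M(t)$. Then $(z,w)=-a_L(Z,w)$. Taking $w=Z'$ and using \eqref{mono} and \eqref{dual}, we obtain
\[
\tfrac d{dt}|Z|_L^2+\norm z_V^2\le C|Z|_L^2 .
\]
Multiplying by the time variable and integrating gives
\[
t|Z(t)|_L^2+\int_0^ts\norm z_V^2\,ds\le C(1+t)\int_0^t|Z|_L^2\,ds\le C(1+t)\tau^2e(t+\tau).
\]
We divide by $\tau^2$ and let $\tau\to0$. This proves the time regularity and \eqref{smooth}.

Now $(u',w)=-a_L(m,w)$ for $w\in W_L$, so $u'\in H_0$ and $\norm{u'}_{W'}\le|m|_L$. Put $j=-R_Lu'$ if $L<\infty$, and $j=0$ if $L=\infty$. Then \eqref{mixed} holds. By \eqref{R2} and Lemma~\ref{lem:int}(b),
\begin{align*}
s^{1/4}\norm j_\Ga^2&\le C\big(|m|_L^2\big)^{3/4}\big(s\norm{u'}_V^2\big)^{1/4},\\
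s^4\norm j_\Ga^8&\le C\big(s|m|_L^2\big)^3\,s\norm{u'}_V^2,\\
\norm{u'}_H&\le C\big(|m|_L^2\big)^{1/8}\big(s\norm{u'}_V^2\big)^{3/8}\big(s^{-3/4}\big)^{1/2}.
\end{align*}
H\"older's inequality and \eqref{smooth} give \eqref{j} and \eqref{L1}.
\end{proof}

\begin{lemma}[Regular initial data]\label{lem:init}
If there is $m_0\in\partial E(u_0)\cap\HH$, then
\[
D(t):=e(t)+\norm{u(t)-u_0}_V^2\le Ct^{1/2}.
\]
For $L=\infty$ we even have $D(t)\le Ct$.
\end{lemma}

\begin{proof}
Since $D$ is bounded, it suffices to consider small $t$. Let $z=u(t)-u_0$. By \eqref{VI} and Lemma~\ref{lem:int}(b),
\[
-\tfrac12e(t)\ge E(u(t))-E(u_0)\ge(m_0,z)+\tfrac14\norm z_V^2-C\norm z_{W'}^2 .
\]
As $\norm z_{W'}^2\le|M(t)|_L^2\le te(t)$, we get $D\le C|(m_0,z)|$ for small $t$. Subtract from $m_0$ an element of $W$ with the same surface component. Lemma~\ref{lem:int}(a) with $g=0$ then shows
\[
|(m_0,z)|\le C(\norm z_{W'}+\norm z_\Om)\le C\norm z_{W'}^{1/2}\norm z_V^{1/2}\le Ct^{1/4}D^{1/2}.
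\]
For $L=\infty$ we use $|(m_0,z)|=|a(M(t),m_0)|\le C(tD)^{1/2}$ instead.
\end{proof}

\section{Asymptotic limits}

From now on, $(u_i,m_i)$, $i=1,2$, are weak solutions with parameters $L_i$ and the same initial datum. A hat denotes a difference, for example $\hat u=u_1-u_2$, $\hat M=M_1-M_2$ and $\hat\sigma=\sigma_1-\sigma_2$.

\subsection{Convergence to the LW model as $L\to\infty$}

\begin{thm}[Order one as $L\to\infty$]\label{thm:LW}
Suppose that (H4) holds and that the LW model has a weak solution $(u^\infty,m^\infty)$. Then there are $L_*\ge1$ and $C>0$ such that, for all $L_1,L_2\in[L_*,\infty]$,
\[
\norm{\hat u}_{C([0,T];W')}+\norm{\hat u}_{L^2(0,T;V)}+\norm{\hat M}_{C([0,T];\HH)}\le C\Big|\frac1{L_1}-\frac1{L_2}\Big| .
\]
\end{thm}

\begin{proof}
We write $k_i=1/L_i$.

\step{Step 1: Preliminary convergence.}
This step follows \cite[proof of Thm.~4.1]{KLLM}. Take $(u_2,m_2)=(u^\infty,m^\infty)$. Testing the difference of the equations \eqref{weak} with $\hat m$ yields
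\[
\frac12\frac d{dt}\Big(|\hat M|_\infty^2+k_1\norm{BM_1}_\Ga^2\Big)+(\hat u,\hat m)=k_1(BM_1,Bm^\infty)_\Ga .
\]
By \eqref{mono}, \eqref{dual} and Gronwall's lemma, $\norm{\hat u}_{W'}^2\le|\hat M|_\infty^2\le Ck_1$ on $[0,T]$. Lemma~\ref{lem:int}(b) shows that $u^L\to u^\infty$ in $C([0,T];H)$ as $L\to\infty$.

\step{Step 2: Construction of test functions.}
Put $(D_0,I_0)=(\Om,I_F)$ and $(D_i,I_i)=(\Ga_i,I_G)$ for $1\le i\le n$. Testing \eqref{weak} with locally constant pairs shows that the mean of $u^\infty(t)$ over $D_i$ is independent of $t$. It therefore lies in $I_i$.

We claim that $\{x\in D_i:u^\infty(x,t)\in I_i\}$ has positive measure for every $t$. Otherwise, since the energy is finite, $u^\infty(t)$ takes its values on $D_i$ in $\partial I_i$, which has at most two elements. An integer-valued $H^{1/2}$ function on a connected open set is constant \cite{Br02}. Applying this fact, in charts if $i\ge1$, we find that $u^\infty(t)$ is constant on $D_i$. Its mean then lies in $\partial I_i$, a contradiction.

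For $i\ge1$ fix $\zeta_i\in C^\infty(\R^d;[0,1])$ equal to one on $\Ga_i$ and zero on $\Ga\setminus\Ga_i$. By the claim, the continuity of $u^\infty$ in $H$ and the compactness of $[0,T]$, there are $\zeta_0\in C_c^\infty(\Om;[0,1])$, $\chi_i\in C_c^\infty(I_i;[0,1])$ and $\delta>0$ such that
\[
\int_{D_i}\zeta_i\,\chi_i(u^\infty(t))^2\ge2\delta\qquad\text{for }t\in[0,T],\ 0\le i\le n .
\]
Here $\chi_i$ is extended by zero. For two solutions with $L_1,L_2\ge L_*$ we define
\[
\eta_i(t)=\zeta_i\,\chi_i(u_1(t))\,\chi_i(u_2(t))\in V.
\]
If $L_*$ is large, Step~1 and Proposition~\ref{prop:unif} give
\begin{equation}\label{eta}
\int_{D_i}\eta_i(t)\ge\delta,\qquad\norm{\eta_i(t)}_V\le C,\qquad\int_0^T\norm{\eta_i'}_H\,dt\le C .
\end{equation}
The last bound follows from \eqref{L1}, because $(u_1,u_2)\mapsto\eta_i$ is Lipschitz from $H\times H$ to $H$.

These functions yield the Poincar\'e inequality
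\begin{equation}\label{poinc}
\norm w_{\HH}\le C\Big(|w|_\infty+\sum_{i=0}^n|(w,\eta_i(t))|\Big),\qquad w\in\HH,\ t\in[0,T].
\end{equation}
Indeed, let $c$ be the pair whose value $c_i$ on $D_i$ is the mean of $w$ there. Then $\norm{w-c}_{\HH}\le C|w|_\infty$. Moreover,
\[
(c,\eta_0)=c_0\int_\Om\eta_0,\qquad (c,\eta_i)=c_0\int_\Om\eta_i+c_i\int_{\Ga_i}\eta_i\quad(i\ge1).
\]
By \eqref{eta}, this triangular system has a uniformly bounded inverse, and \eqref{poinc} follows.

\step{Step 3: Control of the mean values.}
Where $\eta_i\ne0$, both $u_1$ and $u_2$ lie in $\operatorname{supp}\chi_i$. This set is compact in $I_F$, and also in $I_G$ if $i\ge1$, while $\eta_0$ vanishes on $\Ga$. We may therefore take $v=u_l\pm\varepsilon\eta_i$ in \eqref{VI}, divide by $\varepsilon$ and let $\varepsilon\to0$. For $l=1,2$ this gives
\[
(m_l,\eta_i)=b(u_l,\eta_i)+\int_\Om F'(u_l)\eta_i\,dx+\int_\Ga G'(u_l)\eta_i\,d\Ga ,
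\]
the integrals being taken over $\{\eta_i\ne0\}$. By (H4),
\[
|(m_l,\eta_i)|\le C,\qquad|(\hat m,\eta_i)|\le C\norm{\hat u}_V .
\]
The first bound and \eqref{poinc} show that $\norm{m_l}_{L^2(0,T;\HH)}\le C$.

Define the non-decreasing function $X\geq 0$ by
\[
X(t)^2=\sup_{s\le t}|\hat M(s)|_\infty^2+\int_0^t\norm{\hat u}_V^2\,ds .
\]
Since $(\hat M(t),\eta_i(t))=\int_0^t(\hat m,\eta_i)+(\hat M,\eta_i')\,ds$, the second bound and \eqref{poinc} give
\[
\norm{\hat M(t)}_{\HH}\le CX(t)+C\sum_i\int_0^t\norm{\eta_i'}_H\norm{\hat M}_{\HH}\,ds .
\]
By \eqref{eta} and Gronwall's lemma,
\begin{equation}\label{MX}
\norm{\hat M(t)}_{\HH}\le CX(t).
\end{equation}

\step{Step 4: The convergence rate.}
From \eqref{weak} we have $(\hat u,w)+a_{L_1}(\hat M,w)=-\hat k(BM_2,Bw)_\Ga$. We take $w=\hat m$, integrate in time and integrate by parts on the right. Using Step~3, we get
\begin{align*}
\tfrac12|\hat M(t)|_{L_1}^2+\int_0^t(\hat u,\hat m)\,ds
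&=-\hat k\big(BM_2(t),B\hat M(t)\big)_\Ga+\hat k\int_0^t(Bm_2,B\hat M)_\Ga\,ds\\
&\le C|\hat k|X(t).
\end{align*}
With \eqref{mono} and $\norm{\hat u}_{W'}\le|\hat M|_\infty$, this implies
\[
X(t)^2\le C|\hat k|X(t)+C\int_0^tX^2\,ds .
\]
Young's inequality and Gronwall's lemma give $X(T)\le C|\hat k|$. Together with \eqref{MX}, this proves the theorem.
\end{proof}

\subsection{Convergence to the GMS model as $L\to0$}

Here nothing beyond (H1)--(H3) is needed.

\begin{thm}[Order one as $L\to0$]\label{thm:GMS}
For all $L_1,L_2\in[0,\infty)$,
\[
\norm{\hat u}_{C([0,T];W')}+\norm{\hat u}_{L^2(0,T;V)}\le C|L_1-L_2| .
\]
Every weak solution with $L<\infty$ satisfies $\norm{t^{1/8}(\beta\theta-\mu)}_{L^2(\Sigma_T)}\le CL$. If additionally $\partial E(u_0)\cap\HH\ne\emptyset$, then
\[
\norm{\beta\theta-\mu}_{L^2(\Sigma_T)}\le CL .
\]
\end{thm}

The additional condition holds for the regular data of \cite{KLLM}; see the proof of Theorem~3.2 there. The initial chemical potentials need not satisfy $\mu=\beta\theta$.

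\begin{proof}
\step{Step 1: The error identity.}
Let $\phi=S_{L_1}\hat u$, $r=R_{L_1}\hat u$ and $X=\norm{\hat u}_{L_1,*}$. By \eqref{L1}, $X^2$ is absolutely continuous on $[0,T]$, and $X(0)=0$. We test \eqref{mixed} with $\phi$ and \eqref{R} with $\hat m$. Since $B\phi=L_1r$ and $Bm_i=L_ij_i$, we obtain
\begin{align*}
\tfrac12\tfrac d{dt}X^2&=-a(\hat m,\phi)-L_1(j_1-j_2,r)_\Ga,\\
(\hat u,\hat m)&=a(\phi,\hat m)+(r,L_1j_1-L_2j_2)_\Ga .
\end{align*}
Adding the two equations gives
\[
\tfrac12\tfrac d{dt}X^2+(\hat u,\hat m)=(L_1-L_2)(r,j_2)_\Ga .
\]

\step{Step 2: The convergence rate.}
By \eqref{mono}, \eqref{R2} and Young's inequality,
\begin{align*}
\tfrac d{dt}X^2+\norm{\hat u}_V^2
&\le CX^2+C|\hat L|\,\norm{j_2}_\Ga X^{3/4}\norm{\hat u}_V^{1/4}\\
&\le CX^2+\tfrac12\norm{\hat u}_V^2+C\norm{j_2}_\Ga^{8/7}|\hat L|^{8/7}X^{6/7}\\
&\le\tfrac12\norm{\hat u}_V^2+C\big(1+\norm{j_2}_\Ga^{8/7}\big)\big(\hat L^2+X^2\big).
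\end{align*}
The coefficient is integrable uniformly in $L_2$, since by \eqref{j}
\[
\int_0^T\norm{j_2}_\Ga^{8/7}\,dt\le\Big(\int_0^Tt^{1/4}\norm{j_2}_\Ga^2\,dt\Big)^{4/7}\Big(\int_0^Tt^{-1/3}\,dt\Big)^{3/7}\le C .
\]
Gronwall's lemma proves the first assertion.

\step{Step 3: The boundary defect.}
As $\beta\theta-\mu=Lj$, the weighted bound follows from \eqref{j}. Under the additional condition, \eqref{j} and Lemma~\ref{lem:init} give
\[
\int_{t/2}^t\norm j_\Ga^2\,ds\le Ct^{-1/4}e(t)\le Ct^{1/4}\qquad(t\le T).
\]
Summing over $t=2^{-i}T$, $i\ge0$, yields $\norm j_{L^2(\Sigma_T)}\le C$.
\end{proof}

\begin{cor}[The whole range]\label{cor:all}
Under the hypotheses of Theorem~\ref{thm:LW}, for all $L_1,L_2\in[0,\infty]$,
\[
\norm{\hat u}_{C([0,T];W')}+\norm{\hat u}_{L^2(0,T;V)}\le C|\sigma_1-\sigma_2| .
\]
\end{cor}

\begin{proof}
If $L_1,L_2\ge L_*$, use Theorem~\ref{thm:LW}. If $L_1,L_2\le2L_*$, use Theorem~\ref{thm:GMS}. Otherwise $|\hat\sigma|\ge\sigma(2L_*)-\sigma(L_*)$, and the uniform bound in $V$ suffices.
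\end{proof}

\section{Convergence rates in stronger norms}

\begin{thm}[Regular potentials]\label{thm:strong}
Suppose that (H5) holds. Then, for all $L_1,L_2\in[0,\infty]$ and $t\in[0,T]$,
\[
\norm{\hat u(t)}_{L^2(\Om)}+t^{1/4}\norm{\hat u(t)}_V\le C|\sigma_1-\sigma_2| .
\]
If additionally $\kappa>0$, then
\[
\norm{\hat u}_{C([0,T];L^2(\Ga))}+\norm{\mu_1-\mu_2}_{L^2(Q_T)}+\norm{\theta_1-\theta_2}_{L^2(\Sigma_T)}\le C|\sigma_1-\sigma_2| .
\]
\end{thm}

The proof rests on a resolvent estimate that is uniform in $L$. We complexify all spaces and extend all forms bilinearly; norms and seminorms are formed with complex conjugation. Let
\[
\Lambda=\{\lambda\in\mathbb C:|\lambda|>1,\ |\arg\lambda|<4\pi/5\},
\]
and put $\nu=0$ if $\kappa>0$ and $\nu=1/8$ if $\kappa=0$.

\begin{lemma}\label{lem:res}
Let $L\in(0,\infty]$, $\lambda\in\Lambda$, $N\in H$ and $h\in L^2(\Ga)$. There is a unique $(v,m)\in V\times\HH$ such that
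\begin{equation}\label{res}
\lambda(v,w)+a_L(m,w)=\sigma^{-1}(h,Bw)_\Ga,\qquad(m,\eta)=(v,\eta)_V+(N,\eta)
\end{equation}
for all $w\in\HH$ and $\eta\in V$. The solution operator is holomorphic in $\lambda$. With $C$ independent of $L$ and $\lambda$,
\begin{equation}\label{resest}
\norm m_H+|\lambda|^{1/4}\norm v_V+|\lambda|^{3/4}\norm v_{W'}\le C\big(|\lambda|^\nu\norm N_H+|\lambda|^{-1/8}\norm h_\Ga\big).
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: Solvability.}
The second equation says that $v$ is the Riesz representative of $m-N\in V'$. Thus $(v,w)=(m-N,w)_{V'}$, and eliminating $v$ leads to the form
\[
A_\lambda(m,w)=\lambda(m,w)_{V'}+a_L(m,w)
\]
on $\HH$. Let $[w]^2=|\lambda|\norm w_{V'}^2+|w|_L^2$. For $\lambda\in\Lambda$ we have $|A_\lambda(w,\bar w)|\ge c[w]^2$. By Lemma~\ref{lem:int}(c),
\begin{equation}\label{coerc}
\norm w_{\HH}+|\lambda|^{1/4}\norm w_H+|\lambda|^{1/2}\norm w_{V'}\le C[w].
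\end{equation}
The Lax--Milgram lemma gives existence and uniqueness. Holomorphy follows because $A_\lambda$ is affine in $\lambda$.

\step{Step 2: A dual problem.}
Let $g\in H$, $\ell_1\in V'$ and $\ell_2\in W$. Put $\ell=\ell_1+\ell_2\in V'$ and
\[
Z=\norm g_H+|\lambda|^{3/4}\norm{\ell_1}_{V'}+|\lambda|^{1/4}\norm{\ell_2}_{\HH}.
\]
As in Step~1, we can solve
\begin{equation}\label{adj}
\lambda(\tilde v,w)+a_L(\tilde m,w)=(g,w),\qquad(\tilde m,\eta)=(\tilde v,\eta)_V+\ell(\eta).
\end{equation}
Since $B\ell_2=0$,
\[
A_\lambda(\tilde m-\ell_2,w)=(g,w)+\lambda(\ell_1,w)_{V'}-a(\ell_2,w).
\]
By \eqref{coerc}, the right-hand side is bounded by $C|\lambda|^{-1/4}Z[w]$. Hence $[\tilde m-\ell_2]\le C|\lambda|^{-1/4}Z$, and consequently
\[
\norm{\tilde m}_{\HH}\le C|\lambda|^{-1/4}Z,\qquad\norm{\tilde v}_V=\norm{\tilde m-\ell_2-\ell_1}_{V'}\le C|\lambda|^{-3/4}Z .
\]

Put $f=g-\lambda\tilde v$. By \eqref{adj} and \eqref{dual}, $f\in H_0$ and $\norm f_{W'}\le C|\lambda|^{-1/4}Z$. We apply Lemma~\ref{lem:int}(a) to $\lambda\tilde v$ and $g$, and also use (P1) if $\kappa=0$. This gives
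\begin{equation}\label{d1}
\norm{\lambda\tilde v}_\Om\le CZ,\qquad\norm{\lambda\tilde v}_H\le C|\lambda|^\nu Z .
\end{equation}
In particular, $\norm f_\Om\le CZ$. For $L<\infty$ we have $\sigma^{-1}B\tilde m=B\tilde m+R_Lf$, and for $L=\infty$ we have $\sigma=1$. Thus \eqref{R1} yields
\begin{equation}\label{d2}
\norm{\sigma^{-1}B\tilde m}_\Ga\le C|\lambda|^{-1/8}Z .
\end{equation}

\step{Step 3: Duality.}
Test \eqref{res} with $(w,\eta)=(\tilde m,\tilde v)$ and \eqref{adj} with $(w,\eta)=(m,v)$. By symmetry of the forms,
\[
(g,m)+\lambda\ell(v)=(N,\lambda\tilde v)+(h,\sigma^{-1}B\tilde m)_\Ga .
\]
We insert \eqref{d1} and \eqref{d2}. Taking the supremum over $g$, $\ell_1$ and $\ell_2$ separately proves \eqref{resest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
\step{Step 1: The error equation.}
Let $\mathcal N(u)=(F'(u)-u,G'(u)-u)$. By (H5) and the Sobolev and trace embeddings, $\mathcal N:V\to H$ is Lipschitz on bounded sets. The relation $m\in\partial E(u)$ now reads
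\begin{equation}\label{chem}
(m,\eta)=(u,\eta)_V+(\mathcal N(u),\eta)\qquad\text{for all }\eta\in V.
\end{equation}
Thus $u$ determines $m$, and we may assume $L_1>L_2$. By Lemma~\ref{lem:int}(c), uniformly in time,
\begin{equation}\label{mbound}
\norm m_{\HH}\le C(1+|m|_L).
\end{equation}
For any solution put $y=j+Bm$. By \eqref{mixed}, Proposition~\ref{prop:unif} and \eqref{mbound},
\begin{equation}\label{y}
Bm=\sigma y,\qquad j=(1-\sigma)y,\qquad\int_0^ts^{1/4}\norm y_\Ga^2+s^4\norm y_\Ga^8\,ds\le C(1+t)^5 .
\end{equation}
Consequently $(1-\sigma_1)B\hat m-\sigma_1(j_1-j_2)=\hat\sigma y_2=:h$. Inserting this into \eqref{mixed}, we find
\[
(\hat u',w)+a_{L_1}(\hat m,w)=\sigma_1^{-1}(h,Bw)_\Ga,\qquad(\hat m,\eta)=(\hat u,\eta)_V+(N,\eta).
\]
Here $N=\mathcal N(u_1)-\mathcal N(u_2)$ satisfies $\norm N_H\le C\norm{\hat u}_V$ on $(0,\infty)$. We have $\hat u(0)=0$, and all our bounds grow at most polynomially in $t$. Hence, for $\operatorname{Re}\lambda>1$, the Laplace transforms $(\mathcal L\hat u,\mathcal L\hat m)$ exist and solve \eqref{res} with $L=L_1$ and data $(\mathcal LN,\mathcal Lh)$.

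\step{Step 2: The phase-field.}
We use the standard contour integral from the theory of analytic semigroups. Let $\mathcal T$ be a holomorphic operator-valued function on $\Lambda$ with $\norm{\mathcal T(\lambda)}\le C|\lambda|^{-\alpha}$, $0<\alpha<1$. Define
\[
K(t)=\frac1{2\pi i}\int e^{\lambda t}\mathcal T(\lambda)\,d\lambda
\]
along the rays $2+re^{\pm3\pi i/4}$, $r\ge0$, oriented upwards. Then $\norm{K(t)}\le Ce^{2t}t^{\alpha-1}$, and Cauchy's formula gives $\mathcal LK=\mathcal T$ for $\operatorname{Re}\lambda>2$.

Apply this to the solution operators $N\mapsto v$ and $h\mapsto v$ of \eqref{res}. As maps into $V$, they satisfy the bound with $\alpha=1/8$ and $\alpha=3/8$, respectively. Uniqueness of the Laplace transform gives $\hat u=K_1*N+K_2*h$. Thus, for almost all $t\le T$,
\[
\norm{\hat u(t)}_V\le C\int_0^t(t-s)^{-7/8}\norm{\hat u}_V\,ds+C|\hat\sigma|\int_0^t(t-s)^{-5/8}\norm{y_2}_\Ga\,ds .
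\]
By \eqref{y} and H\"older's inequality, the last integral is at most
\[
C\Big(\int_0^t(t-s)^{-5/7}s^{-4/7}\,ds\Big)^{7/8}=Ct^{-1/4}.
\]
The singular Gronwall lemma \cite[Lem.~7.1.1]{He} gives $\norm{\hat u(t)}_V\le C|\hat\sigma|t^{-1/4}$. This holds for all $t\in(0,T]$, since $\hat u$ is weakly continuous in $V$.

By \eqref{resest} and Lemma~\ref{lem:int}(a), the same operators have the exponents $\alpha=3/8$ and $\alpha=5/8$ as maps into $L^2(\Om)$. If $\kappa>0$, this is also true for them as maps into $H$. The corresponding norm of $\hat u(t)$ is therefore bounded by
\[
C|\hat\sigma|\int_0^t(t-s)^{-5/8}s^{-1/4}\,ds+C|\hat\sigma|\int_0^t(t-s)^{-3/8}\norm{y_2}_\Ga\,ds .
\]
The first integral is $Ct^{1/8}$. By \eqref{y}, the second is at most $C\big(\int_0^t(t-s)^{-3/4}s^{-1/4}\,ds\big)^{1/2}$, which does not depend on $t$. This proves all assertions on $\hat u$.

\step{Step 3: The chemical potentials.}
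Let $\kappa>0$, so that $\nu=0$. Pitt's inequality \cite{Be} for the Fourier transform $\mathcal F$ on $\R$ states that
\[
\int_\R|\xi|^{-1/4}|\mathcal F\varphi(\xi)|^2\,d\xi\le C\int_\R|t|^{1/4}|\varphi(t)|^2\,dt .
\]
It extends to Hilbert space valued functions by expansion in an orthonormal basis. We square \eqref{resest} and integrate over $\operatorname{Re}\lambda=\gamma\ge2$. With Plancherel's theorem, this gives
\[
\int_0^\infty e^{-2\gamma t}\big(\norm{\hat m}_H^2+\gamma^{1/2}\norm{\hat u}_V^2\big)dt\le C\int_0^\infty e^{-2\gamma t}\big(\norm{\hat u}_V^2+\hat\sigma^2t^{1/4}\norm{y_2}_\Ga^2\big)dt ,
\]
where $C$ does not depend on $\gamma$. For large $\gamma$ the first term on the right is absorbed. By \eqref{y}, we conclude that $\norm{\hat m}_{L^2(0,T;H)}\le C|\hat\sigma|$.
\end{proof}

\section{Optimality}

\subsection{A matching lower bound}

\begin{thm}[Sharpness of order one]\label{thm:lower}
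Suppose that (H5) holds and that a weak solution exists for every $L\in[0,\infty]$ (see Remark~\ref{rem:ex}). Then exactly one of the following holds.
\begin{itemize}
\item[(i)] The solution on $[0,T]$ is independent of $L$, and it satisfies both $\pn\mu=0$ and $\mu=\beta\theta$ on $\Sigma_T$.
\item[(ii)] There is $c>0$ such that
\[
c|\sigma_1-\sigma_2|\le\norm{u_1-u_2}_{L^2(Q_T)}\le C|\sigma_1-\sigma_2|\qquad\text{for all }L_1,L_2\in[0,\infty].
\]
\end{itemize}
Case (ii) occurs whenever there is $m_0\in\partial E(u_0)\cap\HH$ with $Bm_0\ne0$. If $\kappa>0$, such initial data are dense in $V$.
\end{thm}

For any $\kappa\ge0$, a constant $u_0$ with $F'(u_0)\ne\beta G'(u_0)$ is an example of case (ii).

\begin{proof}
\step{Step 1: A reciprocity identity.}
Let $Y(t)=\int_0^ty\,ds$. Integrating \eqref{mixed} and using \eqref{y}, we have
\[
(u-u_0,w)+a(M,w)+(1-\sigma)(Y,Bw)_\Ga=0,\qquad BM=\sigma Y .
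\]
Test the equation for $u_1$ with $M_2$ and the equation for $u_2$ with $M_1$. Subtracting gives
\begin{equation}\label{recip}
\hat\sigma\,(Y_1,Y_2)_\Ga=(\hat u,M_2)-(u_2-u_0,\hat M).
\end{equation}

The map $\sigma\mapsto Y$ is continuous from $[0,1]$ to $L^2(\Sigma_T)$. Indeed, by Theorem~\ref{thm:strong} and \eqref{chem}, $u$ depends continuously on $\sigma$ in $L^2(0,T;V)$, and $m$ does so in $L^2(0,T;V')$. By \eqref{mbound}, Lemma~\ref{lem:int}(c) and (P1), so does $Bm$ in $L^2(\Sigma_T)$. For $\sigma>0$ we now use $Y=\sigma^{-1}BM$. At $\sigma=0$ we use $Y=BM-R_L(u-u_0)$, Lemma~\ref{lem:flux} and dominated convergence.

\step{Step 2: The dichotomy.}
The two cases exclude each other, and the upper bound in (ii) is Theorem~\ref{thm:strong}. Suppose the lower bound fails. Then there is a sequence of pairs $\sigma_1\ne\sigma_2$ along which $\hat u/\hat\sigma\to0$ in $L^2(Q_T)$. We may assume that $\sigma_i\to\sigma_i^*$. We claim that the solution with parameter $\sigma_1^*$ has $y=0$ on $\Sigma_T$.

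If $\sigma_1^*\ne\sigma_2^*$, the two limit solutions have the same $u$ on $[0,T]$. By \eqref{chem} and \eqref{mixed}, they have the same $m$, $j$ and $y$. Then $\sigma_1^*y=Bm=\sigma_2^*y$, so $y=0$.

Let $\sigma_1^*=\sigma_2^*$. The quotient $\hat u/\hat\sigma$ is bounded in $L^2(0,T;V)$. Hence it tends to zero weakly in that space and, by (P1), strongly in $L^2(0,T;H)$. The quotient $(\mathcal N(u_1)-\mathcal N(u_2))/\hat\sigma$ is bounded in $L^2(0,T;H)$, and by (H5) it tends to zero in $L^1(Q_T)\times L^1(\Sigma_T)$. By \eqref{chem}, $\hat m/\hat\sigma$ and thus $\hat M/\hat\sigma$ tend to zero weakly in $L^2(0,T;V')$. Also, $u_2$ converges strongly in $L^2(0,T;V)$, and $M_2$ is bounded in $L^2(0,T;H)$. Dividing \eqref{recip} by $\hat\sigma$ and integrating in time, we get $\int_0^T(Y_1,Y_2)_\Ga\,dt\to0$. By Step~1, the limit solution has $Y=0$, which proves the claim.

A solution with $y=0$ has $j=Bm=0$. It therefore solves \eqref{CH} on $[0,T]$ for every $L$, and (i) follows from uniqueness.

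\step{Step 3: The sufficient condition.}
Let $m_0\in\partial E(u_0)\cap\HH$ and take $L=\infty$. By Lemma~\ref{lem:init} and \eqref{mbound}, $M(t)/t$ is bounded in $\HH$. By the same lemma and \eqref{chem}, it tends to $m_0$ in $V'$ as $t\to0$. Hence $BM(t)/t\rightharpoonup Bm_0$ in $L^2(\Ga)$. In case (i) we have $BM=0$, and so $Bm_0=0$.

Finally, let $\kappa>0$, so that $V\subset\HH$. For large $\omega$ the map $E'+\omega\,\mathrm{id}:V\to V'$ is continuous and strongly monotone. By the Browder--Minty theorem it has a Lipschitz inverse. Given $v\in V$, choose $f\in\HH$ close to $E'(v)+\omega v$ in $V'$. We can make $\norm{Bf}_\Ga$ as large as we like, by adding a bulk function that is small in $L^2(\Om)$ and has a large trace. Then $u_0=(E'+\omega\,\mathrm{id})^{-1}f$ is close to $v$ in $V$, and $m_0=f-\omega u_0\in\HH$ satisfies $Bm_0\ne0$.
\end{proof}

\subsection{The regularity of the potentials}

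Theorem~\ref{thm:GMS} needs no regularity of $F_1$ and $G_1$. In Theorem~\ref{thm:LW}, by contrast, $C^{1,1}_{\rm loc}$ cannot be replaced by $C^{1,\alpha}_{\rm loc}$ for any $\alpha<1$. The potentials below satisfy (A3) of \cite{KLLM} with $p=q=2$.

\begin{prop}\label{prop:counter}
Let $\Ga$ be connected, $\beta>0$, $0<\alpha<1$, $u_0=0$ and
\[
F(s)=|s|^{1+\alpha}+\tfrac12s^2,\qquad G(s)=\tfrac12(s+1)^2 .
\]
Then $L\norm{u^L-u^\infty}_{L^2(0,T;V)}\to\infty$ as $L\to\infty$.
\end{prop}

\begin{proof}
The LW solution is $u^\infty=0$, $m^\infty=(0,1)$. Suppose that $v_L=Lu^L$ is bounded in $L^2(0,T;V)$ along a sequence $L\to\infty$. We may assume that $v_L\rightharpoonup v$. With $f(s)=(1+\alpha)|s|^\alpha\operatorname{sgn}s$, we have
\begin{equation}\label{ce}
L(m^L-m^\infty,\eta)=(v_L,\eta)_V+L^{1-\alpha}(f(v_L),\eta)_\Om\qquad\text{for all }\eta\in V.
\end{equation}
Thus $m^L\to m^\infty$ in $L^2(0,T;V')$. By the energy inequality, Lemma~\ref{lem:int}(c) and (P1), $Bm^L\to\beta$ in $L^2(\Sigma_T)$. Put $\rho_L=\int_\Om v_L\,dx$. Testing \eqref{weak} with constants gives
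\[
\rho_L'=\int_\Ga Bm^L\,d\Ga,\qquad \int_\Ga v_L\,d\Ga=-\beta\rho_L .
\]
Hence $\rho_L\to\rho$ in $H^1(0,T)$, where $\rho(t)=\beta|\Ga|t$.

Fix $\eta\in V$ with $\int_\Om\eta\,dx=1$ and $\int_\Ga\eta\,d\Ga=-\beta$. Both components of $z=v_L-\rho_L\eta$ have mean zero. Let $\phi\in\HH$ be the solution of $a(\phi,\cdot)=(z,\cdot)$ whose components have mean zero. It is bounded in $L^2(0,T;\HH)$. Testing \eqref{mixed} with $L\phi$ gives
\[
0\le\tfrac12|\phi(T)|_\infty^2=\int_0^T(z',\phi)\,dt=-\int_0^TL(m^L,z)+(Bm^L,B\phi)_\Ga+\rho_L'(\eta,\phi)\,dt .
\]
Since $(m^\infty,z)=0$, we deduce from \eqref{ce} that $\int_{Q_T}f(v_L)z\le C_\eta L^{\alpha-1}$. By convexity and weak lower semicontinuity,
\[
\int_{Q_T}|v|^{1+\alpha}\le\liminf_{L\to\infty}\int_{Q_T}\Big(|\rho_L\eta|^{1+\alpha}+f(v_L)z\Big)\le\int_{Q_T}|\rho\eta|^{1+\alpha}.
\]
As $V$ is dense in $H$, we may let $\eta\to(1/|\Om|,-\beta/|\Ga|)$ in $H$ while keeping the two constraints. Hence
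\[
\int_{Q_T}|v|^{1+\alpha}\le\int_{Q_T}\big(\rho/|\Om|\big)^{1+\alpha}.
\]
But $\rho(t)/|\Om|$ is the mean of $v(t)$ over $\Om$. Strict convexity forces $v(t)\equiv\rho(t)/|\Om|>0$ for almost all $t$. This contradicts $\int_\Ga v(t)\,d\Ga=-\beta\rho(t)<0$.
\end{proof}

\section{Appendix}

We use two known results on bounded Lipschitz domains.
\begin{itemize}
\item Rychkov's theorem \cite{Ry} provides one linear extension operator $\mathcal E$ that is bounded from $H^s(\Om)$ to $H^s(\R^d)$ for $s=-1,0,1$. Here $H^{-1}(\Om)=H^1_0(\Om)'$ is the space of restrictions of elements of $H^{-1}(\R^d)$.
\item Ne\v cas' theorem \cite[Thm.~4.24]{Mc} states that if $\varphi\in H^1(\Om)$, $\Delta\varphi\in L^2(\Om)$ and $\varphi|_\Ga\in H^1(\Ga)$, then $\pn\varphi\in L^2(\Ga)$ and
\begin{equation}\label{necas}
\norm{\pn\varphi}_\Ga\le C\big(\norm\varphi_{H^1(\Ga)}+\norm\varphi_{H^1(\Om)}+\norm{\Delta\varphi}_\Om\big).
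\end{equation}
\end{itemize}
Since $H^1_0(\Om)\times\{0\}\subset V\cap W$, the bulk component $f_\Om$ of any $f\in H$ satisfies
\begin{equation}\label{Hm1}
\norm{f_\Om}_{H^{-1}(\Om)}\le C\min\{\norm f_{V'},\norm f_{W'}\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
(a) Writing $\mathcal Ev=\mathcal Eg_\Om+\mathcal E(v-g_\Om)$ and using \eqref{Hm1}, we get
\[
\norm{\mathcal Ev}_{L^2(\R^d)}^2\le C\norm g_H\norm{\mathcal Ev}_{L^2(\R^d)}+C\norm{v-g}_{W'}\norm v_V .
\]
This proves the bulk estimate. If $\kappa>0$, then $w=(\beta v,v|_\Ga)$ lies in $W$, with $\norm w_{\HH}\le C\norm v_V$. The surface estimate follows from
\[
\norm v_\Ga^2=(g,w)+(v-g,w)-\beta\norm v_\Om^2
\]
and Young's inequality.

(b) Combine (a) for $g=0$ with (P1) and $\norm v_{W'}\le\norm v_V$.

(c) Let $w=(\mu,\theta)$. As in (a), $\norm\mu_\Om^2\le C\norm w_{V'}\norm w_{\HH}$. We extend $\theta$ to $\Om$ as follows: localise it by a partition of unity, extend each piece constantly in the graph direction of its chart, and multiply by a cut-off. This gives $\eta\in V$ with trace $\theta$ such that $\norm\eta_\Om\le C\norm\theta_\Ga$ and $\norm\eta_V\le C\norm\theta_{H^1(\Ga)}$. Therefore
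\[
\norm\theta_\Ga^2=(w,\eta)-(\mu,\eta)_\Om\le C\norm w_{V'}\norm w_{\HH}+C\norm\mu_\Om\norm\theta_\Ga .
\]
Young's inequality gives both assertions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
Uniqueness holds because $B$ has dense range in $L^2(\Ga)$.

First let $L=0$ and $S_0f=(\mu,\theta)$. Then $-\Delta\mu=f_\Om$ and $\mu|_\Ga=\beta\theta\in H^1(\Ga)$. By Ne\v cas' theorem, $R_0f:=\pn\mu$ lies in $L^2(\Ga)$. Equation \eqref{R} holds for $w\in W$ by the definition of $S_0$, and for $w\in H^1(\Om)\times\{0\}$ by Green's formula. These two spaces span $\HH$.

Let $\psi\in H^2(\R^d)$ solve $\psi-\Delta\psi=\mathcal Ef_\Om$. Then $\norm\psi_{H^1(\R^d)}\le C\norm f_{W'}$ by \eqref{Hm1}, and $\norm\psi_{H^2(\R^d)}\le C\norm f_\Om$. Applying (P1) to $\psi$ and $\nabla\psi$ gives
\[
\norm\psi_{H^1(\Ga)}^2+\norm{\pn\psi}_\Ga^2\le C\norm f_{W'}\norm f_\Om .
\]
We have $\Delta(\mu-\psi)=-\psi$ in $\Om$ and $\norm{S_0f}_{\HH}\le C\norm f_{W'}$. Hence \eqref{necas}, applied to $\mu-\psi$, yields \eqref{R1} for $L=0$.

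For $L>0$ put $R_Lf=L^{-1}BS_Lf$, so that \eqref{R} holds. The difference $\phi=S_Lf-S_0f$ satisfies
\[
a(\phi,w)+(R_Lf-R_0f,Bw)_\Ga=0\quad\text{for all }w\in\HH,\qquad B\phi=LR_Lf .
\]
Taking $w=\phi$ gives $|\phi|_\infty^2+L\norm{R_Lf}_\Ga^2=L(R_0f,R_Lf)_\Ga$. Hence $\norm{R_Lf}_\Ga\le\norm{R_0f}_\Ga$, which proves \eqref{R1} for all $L$. It also follows that $|\phi|_\infty\to0$ as $L\to0$. Since $B$ has dense range, $R_Lf\rightharpoonup R_0f$, and the bound on the norms makes this convergence strong. Finally, \eqref{R2} follows from \eqref{R1} and Lemma~\ref{lem:int}(a) with $g=0$.
\end{proof}

\end{document}
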